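# Near-perfect phylogeny over every fixed alphabet: constant-factor approximation and fixed-parameter tractability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a most parsimonious tree for a set of sequences has length $d+q$, where $d$ is the trivial lower bound and $q$ counts the extra mutations. For binary sequences, Awasthi, Blum, Morgenstern and Sheffet found a tree of length $d+O(q^2)$ in polynomial time. They asked for $d+O(q)$, and for an extension to larger alphabets. We answer both questions: for every fixed alphabet, a deterministic polynomial-time algorithm finds a tree of length $d+O(q)$. We also show that, for every fixed alphabet, finding an optimal tree is fixed-parameter tractable in $q$. This was known only for binary sequences. Along the way we obtain a constant-factor approximation for multi-state character removal.

## 1. Introduction

The input is a set $X$ of $n\ge2$ distinct strings, called *taxa*, of length $m$ over an alphabet of size $r\ge2$. The $m$ positions are called *characters*. A *phylogeny* is a tree $T$ whose leaves are the taxa.

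For a character $c$, let $\ell_c(T)$ be the least number of edges on which $c$ changes, over all assignments of letters to the internal nodes. The *length* of $T$ is $\sum_c\ell_c(T)$. Minimizing the length is the maximum parsimony problem, or equivalently the Steiner tree problem in the Hamming metric. It is NP-hard already for $r=2$ [11].

If $r_c$ letters occur in position $c$, then $\ell_c(T)\ge r_c-1$. When equality holds, $c$ is *convex* on $T$. A set of characters is *compatible* if all of them are convex on some common phylogeny. Put
$$d=\sum_c(r_c-1).$$
The *excess* of a phylogeny is its length minus $d$. We write $q$, or $\mathrm{opt}(X)$, for the minimum excess. The case $q=0$ is the perfect phylogeny problem.

### Previous results

**Perfect phylogeny.** Compatibility is NP-hard when $r$ is unbounded [6, 18] and polynomial for fixed $r$ [1]. Kannan and Warnow [13] decide it, and construct a tree, in time $O(2^{2r}nm^2)$.

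**Approximation.** Steiner tree algorithms give length $(\ln4+\varepsilon)(d+q)$ [2, 8], which does not bound the excess in terms of $q$. To my knowledge, the best such bound is the randomized $d+O(q^2)$ algorithm of Awasthi, Blum, Morgenstern and Sheffet [3], which requires $r=2$.

**Exact algorithms.** Fernández-Baca and Lagergren [9] find an optimal tree in time $n\,m^{O(q)}2^{O(q^2r^2)}$. For $r=2$, time $2^{O(q)}\mathrm{poly}(n,m)$ suffices [5, 17]. The binary algorithms use the fact that an incompatible set of characters contains an incompatible pair. Van Iersel, Jones and Kelk [12] showed that for $r\ge8$ minimal incompatible sets can be arbitrarily large. They observed that this defeats the binary approach, and left fixed-parameter tractability open.

**Character removal.** This problem asks for the fewest characters whose removal leaves a compatible set. Bounded obstructions give a 2-approximation for $r=2$ and, by [14], a 3-approximation for $r=3$. I know of no earlier constant ratio for $r\ge4$.

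### New results

All algorithms below are deterministic.

**Theorem 1.** In time $2^{O(r)}\mathrm{poly}(n,m)$ one can find a phylogeny of length at most $d+9r^5q$.

**Theorem 2.** An optimal phylogeny can be found in time $\big((q+2)^q\,nm\big)^{a_r}$, where $a_r=2^{O(r)}$ depends only on $r$. Thus, for every fixed alphabet, the problem is fixed-parameter tractable in $q$.

**Theorem 3.** Character removal has an $r^3$-approximation running in time $2^{O(r)}\mathrm{poly}(n,m)$.

For fixed $r$, Theorem 1 gives a $(1+o(1))$-approximation of the length whenever $q=o(d)$. Previously this required $r=2$ and $q=o(\sqrt d)$.

Two features of Theorem 1 are unavoidable unless P = NP. The running time cannot be polynomial in $r$, because any finite ratio for the excess decides compatibility. The ratio cannot be arbitrarily close to 1, because maximum parsimony is APX-hard (see [15]).

### Methods

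We replace small obstructions by small *certificates of connectivity* (Lemma 4). These exist for every alphabet, and all three proofs use them.

- For Theorem 3, they generate polynomially many candidate clusters that together support a nearly optimal tree.
- For Theorem 1, we refine a perfect phylogeny of the remaining characters. The cost of refining a node is charged to its certificate. If the total cost is large, a constant fraction of the charge falls on characters that are not convex in the optimum.
- For Theorem 2, we enumerate candidate clusters for an optimal tree. We then show that the relevant part of each Fitch set is controlled by the next $r-1$ levels of the tree.

Several tools are borrowed. Unions of states serve as clusters in [1, 9, 13], and dynamic programming over a prescribed family of clusters appears in [7]. Lifting leaf labels level by level comes from tree alignment [19, 20]. The credit scheme in Section 4 is a local-ratio argument [4].

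## 2. Preliminaries

A *state* of a character $c$ is a nonempty set consisting of all taxa with a given letter in position $c$. We identify the letter with the state. States of different characters are regarded as different even when they are equal as sets. A *label* is a string that picks one state of each character.

A state *crosses* $K\subseteq X$ if it meets both $K$ and $X\setminus K$. Let $\beta(K)$ be the set of characters having at least two states that cross $K$.

Let $\mathcal C$ consist of the singletons and all nonempty unions of states of a single character. Then $X\in\mathcal C$ and $|\mathcal C|\le2^rm+n$.

In a rooted phylogeny, every internal node has at least two children. The *cluster* $X_v$ is the set of leaves below $v$. The *span* of a state is the minimal subtree containing it. A state is *central* at an internal node $v$ if its span contains $v$. Equivalently, it crosses the cluster of some child of $v$.

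We use the following elementary facts; see [16] for background.

- **(F1)** A character is convex exactly when the spans of its states are vertex-disjoint. On a rooted binary phylogeny, this holds exactly when it lies in $\beta(K)$ for no cluster $K$. Indeed, two spans that meet at a node of degree at most three share an edge.
- **(F2)** Resolving a node into a subtree increases no $\ell_c$. Deleting a taxon increases no $\ell_c-(r_c-1)$. If a letter disappears, merge the regions carrying it into neighbouring regions.
- **(F3)** A tree whose nodes carry labels, including all the taxa, yields a phylogeny with no more changes of any character. Hang each taxon as a new leaf, then prune and suppress unnecessary nodes.

Let $\mathcal H$ be a set of states, viewed as a hypergraph on $X$. Its *components* partition $X$, with isolated taxa as singletons. For a set $A$ of characters, $\mathcal H_A$ consists of the states in $\mathcal H$ that belong to characters of $A$.

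We say that $\mathcal H$ *connects* $Y$ if the states of $\mathcal H$ contained in $Y$ form a connected hypergraph on $Y$. A character $c$ *covers* $Y$ if every state of $c$ meeting $Y$ belongs to $\mathcal H$. A component covered by $c$ is a union of states of $c$.

**Lemma 4 (certificates).** Let $Z$ be a component of $\mathcal H$ with $|Z|\ge2$. In polynomial time one can find a set $Y\subseteq Z$ with $|Y|\ge2$ and a nonempty set $W$ of at most $r$ characters occurring in $\mathcal H$, such that $\mathcal H_W$ connects $Y$ and:

1. if some character covers $Z$, then $Y=Z$, and $|W|\le r-1$ unless $Z=X$;
2. otherwise, no character covers $Y$.

*Proof.* Start with $Y$ a state of $\mathcal H$ inside $Z$ of size at least two, and let $W$ consist of its character. Repeat the following step. If no character covers $Y$, stop; then none covers $Z$ either.

Otherwise let $c$ cover $Y$. Let $\bar Y\subseteq Z$ be the union of the $j$ states of $c$ that meet $Y$. Since $Y$ is connected, at most $j-1$ further states inside $Y$ suffice to connect these $j$ states. Replace $Y$ by $\bar Y$, and let $W$ consist of $c$ and the characters of those further states. Now $|W|\le j\le r$, and $j\le r-1$ unless $Y=X$.

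If $Y=Z$, stop; then $c$ covers $Z$. Otherwise some state of $\mathcal H$ crosses $Y$. Add its taxa to $Y$ and its character to $W$, which keeps $|W|\le r$. The set $Y$ grows strictly, so the process ends. ∎

For $|K|\ge2$, call a character *anchored* at $K$ if each of its states that crosses $K$ is central at $\mathrm{lca}(K)$.

**Lemma 5.** Let $v$ be an internal node of a rooted phylogeny on which all characters of $A$ are convex. Let $\mathcal H$ consist of their states that are not central at $v$, and let $Y$ be a component of $\mathcal H$ meeting $X_v$. Then $Y$ lies in the cluster of a child of $v$. If $|Y|\ge2$, then some character of $A$ covers $Y$, and all characters of $A$ are anchored at $Y$.

*Proof.* Each state of $\mathcal H$ lies in one component of the tree minus $v$. This gives the first claim.

Let $|Y|\ge2$ and $u=\mathrm{lca}(Y)$. A state that is central at $v$ and meets $Y$ is also central at $u$. Every state of a character of $A$ that crosses $Y$ is of this kind, so all characters of $A$ are anchored at $Y$.

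Since $Y$ is connected, some $s\in\mathcal H$ with $s\subseteq Y$ meets two child clusters of $u$. So $s$ is central at $u$. By convexity, no other state of its character $c$ is central at $u$. Hence no state of $c$ that meets $Y$ is central at $v$, and $c$ covers $Y$. ∎

**Lemma 6 (normal form).** Given a compatible set $G$, one can compute in time $2^{O(r)}\mathrm{poly}(n,m)$ a rooted phylogeny $N$ with these properties:

- all characters of $G$ are convex on $N$, and all clusters of $N$ lie in $\mathcal C$;
- each non-root internal node $u$ has a nonempty *certificate* $W_u\subseteq G$, of size at most $r-1$, whose states connect $X_u$.

*Proof.* Use [13] to find a rooted phylogeny $T$ on which $G$ is convex. We build $N$ top-down, starting with the cluster $X$. The invariant is that, with respect to $T$, all of $G$ is anchored at each non-singleton cluster.

Given such a cluster $K$, let $v=\mathrm{lca}_T(K)$. Let $\mathcal H$ consist of the states of $G$ that are not central at $v$. None of them crosses $K$, so $K$ is a union of components of $\mathcal H$. Make these components the children of $K$.

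By Lemma 5 there are at least two of them, they lie in $\mathcal C$, and the invariant persists. Lemma 4 supplies their certificates. For each $c\in G$, only the state central at $v$ can cross a child of $K$. So at most one state of $c$ is central at any node of $N$, and $c$ is convex. ∎

## 3. Character removal: proof of Theorem 3

### 3.1 A polynomial family of clusters

For each triple $K,P,Q\in\mathcal C$ do the following. Let $\mathcal H$ be the set of all states that cross neither $P$ nor $Q$. Let $A_0$ be the set of characters having no state in $\mathcal H$ that crosses $K$. Run $\mathrm{Split}(K,A_0)$, with all choices made by a fixed rule.

**Split$(Z,A)$.** Here $Z$ is always a union of components of $\mathcal H_A$. Record $Z$, and stop if $|Z|=1$. Otherwise:

1. If $Z$ contains several components of $\mathcal H_A$, choose one, $Y$. Call $\mathrm{Split}(Y,A)$ and $\mathrm{Split}(Z\setminus Y,A)$.
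2. Else, if some $c\in A$ covers $Z$, call $\mathrm{Split}(Z,A\setminus\{c\})$.
3. Else, apply Lemma 4 to $\mathcal H_A$ and $Z$, obtaining $Y$ and $W$. Call $\mathrm{Split}(Z,A\setminus W)$.

Each run takes polynomial time and records fewer than $2n$ distinct sets. Let $\mathcal F$ consist of $\mathcal C$ and all recorded sets.

**Lemma 7.** Suppose removing $k$ characters leaves a compatible set $G$. Then some rooted binary phylogeny with all clusters in $\mathcal F$ has at most $r^2k$ non-convex characters.

*Proof.* Consider the rooted phylogenies on which $G$ is convex and whose clusters lie in $\mathcal C$. One exists by Lemma 6. Choose such a phylogeny $T$ with as many clusters as possible.

Let $P$ and $Q$ be two child clusters of a node $v$ of $T$. We claim:

$$\text{a state of } G \text{ is central at } v \iff \text{it crosses } P \text{ or } Q.\tag{1}$$

The implication from right to left is immediate. Suppose a state of $c\in G$ is central at $v$ but crosses neither set. Then $v$ has a third child. By convexity no other state of $c$ crosses $P$ or $Q$, so $P\cup Q\in\mathcal C$. Adding this cluster preserves convexity, contradicting the choice of $T$. This proves (1).

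*Construction.* We build a binary phylogeny top-down in *rounds*, marking some characters of $G$ as we go. A round starts at a non-singleton set $K\in\mathcal C$ at which all unmarked characters of $G$ are anchored in $T$. The first round starts at $X$.

Let $v=\mathrm{lca}_T(K)$, let $P,Q$ be two child clusters of $v$, and follow the run of Split for $(K,P,Q)$. By (1), $\mathcal H_G$ consists exactly of the states of $G$ that are not central at $v$. In particular, $A_0$ contains all unmarked characters of $G$.

At a call $(Z,A)$, call the components of $\mathcal H_{A\cap G}$ inside $Z$ its *pieces*. Act as follows.

- In case 1, make the same split in our tree and follow both calls.
- In case 2 with $c\notin G$, follow the next call.
- In case 2 with $c\in G$, stop following this call. Every piece is a union of states of $c$, so every nonempty union of pieces lies in $\mathcal C$. Split $Z$ into its pieces by binary splits, and start a new round at each non-singleton piece.
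- In case 3, mark the characters of $W\cap G$ and follow the next call.

At every followed call, $A$ contains all unmarked characters of $G$. By Lemma 5, each new round satisfies the anchoring condition. It also starts at a subset of a child cluster of $v$, hence at a proper subset of $K$. So the construction ends with a binary phylogeny whose clusters lie in $\mathcal F$.

Suppose $c\in G$ is never marked. A cluster created in a round is crossed by at most one state of $c$, namely the one central at that round's node $v$. So $c$ is convex by (F1).

*Counting marks.* Consider a followed call in case 3. Its set $Y$ is not covered, whereas every non-singleton piece is covered by Lemma 5. So $Y$ meets at least two pieces. Hence some state $s\in\mathcal H_W$ with $s\subseteq Y$ meets two pieces. Its character is not in $G$. Charge the call to $s$.

No state is charged twice. Later calls below this one in the same round no longer have the character of $s$ in $A$. Later rounds below this call work inside a single one of its pieces, which does not contain $s$. Calls that are neither above nor below this one work on sets disjoint from $Z$.

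Thus at most $rk$ followed calls are in case 3. Each marks at most $r-1$ characters. The number of non-convex characters is at most $k+r(r-1)k\le r^2k$. ∎

### 3.2 Finding the tree

Give a binary node with child clusters $K_1,K_2$ the cost
$$\big|\big(\beta(K_1)\cup\beta(K_2)\big)\setminus\beta(K_1\cup K_2)\big|.$$
Dynamic programming over $\mathcal F$, in order of set size, finds a rooted binary phylogeny of minimum total cost among those with all clusters in $\mathcal F$.

A convex character contributes nothing. A non-convex character contributes at least once, by (F1) and because $\beta(X)=\emptyset$. If $c$ contributes at a node, then some state of $c$ crosses a child cluster but not the node's own cluster. The node is then the lca of that state, so $c$ contributes at most $r$ times.

By Lemma 7, the tree found has cost at most $r^3k$. It therefore has at most $r^3k$ non-convex characters, and we remove these. This proves Theorem 3. ∎

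## 4. Approximating the excess: proof of Theorem 1

For the analysis, fix an optimal phylogeny $T^*$. Call a character *bad* if it is not convex on $T^*$. There are at most $q$ bad characters.

### 4.1 Refining a perfect phylogeny

Let $G$ be compatible and let $B$ be the set of remaining characters. Take $N$ and its certificates from Lemma 6. Give each node $v$ of $N$ a label $x_v$ on $G$, extending the leaves, so that each $c\in G$ changes exactly $r_c-1$ times.

Let $L=\lceil\log_2(rn)\rceil$ and choose independent uniform bits $b_0,\dots,b_{L-1}$. An internal node at depth $i$ selects its first or second child according to $b_{i\bmod L}$. Let $t_v$ be the leaf reached from $v$ by following selections.

For an internal node $v$, put
$$R_v=\{t_u:u\text{ is a child of }v\}.$$
Let $M_v$ be the weight of a minimum spanning tree of $R_v$ in the Hamming distance restricted to $B$.

Replace each internal node $v$ by this spanning tree. Its vertex for the child $u$, denoted $(v,u)$, gets the label $x_v$ on $G$ and $t_u$ on $B$. If $u$ is a leaf, join $(v,u)$ to $u$. Otherwise join it to $(u,u')$, where $u'$ is the child selected by $u$. These joining edges change no character of $B$. The resulting tree has length
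$$\sum_{c\in G}(r_c-1)+\sum_vM_v\le d+\sum_vM_v.$$

There are fewer than $2rn$ bit strings. By trying all of them, we compute each $\mu_v=\mathbb E[M_v]$ and obtain a phylogeny of excess at most $\sum_v\mu_v$.

Call an internal node $v$ *trusted* if it is the root or if $W_v$ contains no bad character.

**Lemma 8.** $\displaystyle\sum_{v\text{ trusted}}\mu_v\le4(r+1)\big(q+(r-1)|B|\big).$

*Proof.* Label $T^*$ optimally, and let $w(e)$ count the characters of $B$ that change on the edge $e$. Then
$$\sum_ew(e)\le q+(r-1)|B|.$$
Say that $e$ *splits* a set of taxa if the set meets both sides of $e$. Doubling and shortcutting the subtree of $T^*$ spanned by $R_v$ gives
$$M_v\le2\sum_{e\text{ splits }R_v}w(e).$$
It therefore suffices to show that a fixed edge $e$ splits $R_v$ for at most $2r+2$ trusted nodes $v$ in expectation.

If $e$ splits the cluster of no trusted non-root node, this number is at most one. Otherwise choose such a node $z$ with $X_z$ inclusion-minimal. The states of $W_z$ connect $X_z$, so $e$ splits some state $s\subseteq X_z$ of a character $c\in W_z$. Since $c$ is convex on $T^*$, the edge $e$ splits no other state of $c$.

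Let $E_0$ consist of the edge of $N$ above $z$ and the edges of $N$ on which $c$ changes. Then $|E_0|\le r$. Say that $v$ *uses* an edge of $N$ if that edge lies on a path from $v$ to a leaf of $R_v$.

Suppose $v\ne z$ is trusted and $e$ splits $R_v$. We claim that $v$ uses an edge of $E_0$. By minimality, $v$ is not a descendant of $z$. If $v$ used no edge of $E_0$, then $R_v$ would lie outside $X_z$ and inside a single state of $c$. That state would differ from $s$ and be split by $e$, a contradiction.

Finally, fix an edge $f$ of $N$. The node $j\ge0$ levels above the upper end of $f$ uses $f$ only if $j$ nodes at consecutive depths make prescribed selections. This has probability at most $2^{-\min(j,L)}$. So the expected number of nodes using $f$ is at most
$$2+n2^{-L}\le2+1/r.$$
The required expectation is thus at most $1+r(2+1/r)=2r+2$. ∎

### 4.2 The algorithm

Use Theorem 3 to find a set $B$ with compatible complement $G$. Removing the bad characters is one feasible solution, so $|B|\le r^3q$. Give each character of $G$ one unit of credit, and repeat:

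1. Carry out Section 4.1 for the current $G$ and $B$, and store the resulting phylogeny.
2. For $c\in G$ put $\lambda_c=\sum_{v:\,c\in W_v}\mu_v$. If all $\lambda_c$ are zero, stop.
3. Subtract $\theta\lambda_c$ from the credit of each $c\in G$, where $\theta\ge0$ is as large as possible with all credits remaining nonnegative. Move one character with zero credit from $G$ to $B$.

Output the shortest stored phylogeny. There are at most $m+1$ iterations. The numbers $2^L\lambda_c$ are polynomially bounded integers, so the credits have polynomial bit length. The algorithm does not need to know $q$.

Call an iteration *balanced* if
$$\sum_{v\text{ untrusted}}\mu_v\le\sum_{v\text{ trusted}}\mu_v.$$
The last iteration is balanced, because its left side is zero. In an unbalanced iteration,
$$\sum_c\lambda_c\le(r-1)\sum_v\mu_v\le2(r-1)\sum_{v\text{ untrusted}}\mu_v\le2(r-1)\sum_{c\in G\text{ bad}}\lambda_c.$$

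The bad characters start with at most $q$ credit in total. So at most $2(r-1)q$ credit is spent before the first balanced iteration. Every moved character has spent its whole unit. Hence, at that iteration,
$$|B|\le(r^3+2r-2)q.$$
By Lemma 8, the phylogeny stored in that iteration has excess at most
$$8(r+1)\big(1+(r-1)(r^3+2r-2)\big)q=8(r^5+r^3-2r^2-r+3)q\le9r^5q.$$
This proves Theorem 1. ∎

## 5. The exact algorithm: proof of Theorem 2

In this section $q\ge1$ is a given bound. We find an optimal phylogeny whenever $\mathrm{opt}(X)\le q$. Theorem 2 follows by trying $q=1,2,\dots$ until a phylogeny of excess at most $q$ is found.

### 5.1 Parsimony over a given family of clusters

Recall Fitch's algorithm [10]. For a rooted binary tree $R$ on a subset of the taxa, it computes a nonempty set $F_c(R)$ of states of $c$, each meeting the leaf set of $R$.

At a leaf, this set consists of the leaf's state. If $R$ has subtrees $R_1,R_2$, then $F_c(R)=F_c(R_1)\cap F_c(R_2)$ when this intersection is nonempty. Otherwise $F_c(R)=F_c(R_1)\cup F_c(R_2)$. The number of union steps is $\ell_c(R)$.

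**Lemma 9 (locality).** Let $R$ have leaf set $K$. Suppose a state $a$ of $c$ crosses $K$ and $a\notin F_c(R)$. Then $c\in\beta(K')$ for some cluster $K'$ of $R$ at depth at most $r-1$.

*Proof.* Under the same hypotheses, we prove the following by induction on $j$. If $c\notin\beta(K')$ for all clusters $K'$ at depth at most $j$, then $K$ meets at least $j+1$ states of $c$ other than $a$. Taking $j=r-1$ then gives a contradiction.

For $j=0$, use any member of $F_c(R)$.

Let $j\ge1$. The tree $R$ is not a leaf, since $a$ meets $K$ and $a\notin F_c(R)$. Let its subtrees $R_1,R_2$ have leaf sets $K_1,K_2$, where $a$ meets $K_1$. Then $a$ is the only state of $c$ crossing $K_1$, so no other state of $c$ meets both $K_1$ and $K_2$.

It follows that $F_c(R_1)\cap F_c(R_2)\subseteq\{a\}$. Since $a\notin F_c(R)$, this intersection is empty, and $a$ lies in neither set. By induction, $K_1$ meets $j$ states other than $a$. Any member of $F_c(R_2)$ is a further one. ∎

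**Lemma 10.** Let $\mathcal S$ be a family of subsets of $X$. Among rooted binary phylogenies with all clusters in $\mathcal S$ and excess at most $q$, one can find a shortest one, or report that none exists, in time $(2^{rq}|\mathcal S|)^{O(2^r)}\mathrm{poly}(n,m)$.

*Proof.* Discard every $K\in\mathcal S$ with $|\beta(K)|>q$. By (F1), no such set is a cluster of a feasible tree.

Define the *signature* of a tree $R$ with leaf set $K$ to be the set of states that cross $K$ and belong to the Fitch set of their character.

Suppose $R$ joins $R_1$ and $R_2$, with leaf sets $K_1$ and $K_2$. A state in $F_c(R_1)\cap F_c(R_2)$ crosses both $K_1$ and $K_2$. A state in $F_c(R_i)$ that crosses $K$ also crosses $K_i$. Hence $K_1$, $K_2$ and the two signatures determine both the signature of $R$ and the length added at its root.

We may therefore process $\mathcal S$ in order of size, joining stored trees in all possible ways. For each set, we keep one shortest tree for each signature that occurs.

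It remains to count signatures. A signature is determined by the crossing states that it omits. By Lemma 9, these belong to characters in $\beta(K')$, where $K'$ ranges over the fewer than $2^r$ clusters of $R$ at depth at most $r-1$. There are at most $|\mathcal S|^{2^r}$ choices of these clusters. Each choice leaves at most $2^rrq$ states that might be omitted. So each set has at most $(2^{rq}|\mathcal S|)^{2^r}$ signatures. ∎

We now construct a small family containing all clusters of some optimal binary phylogeny.

### 5.2 Bounding degrees

A *Steiner tree* is a tree whose nodes carry labels, including all taxa, such that the ends of each edge differ in exactly one character. A minimum Steiner tree has $d+\mathrm{opt}(X)$ edges, and its leaves are taxa. Its labels are distinct, since otherwise we could identify two nodes and delete an edge. We identify its nodes with their labels.

In such a tree, call $c$ *good* if it changes exactly $r_c-1$ times, and *bad* otherwise. Each state of a good character occupies a subtree. An edge is good or bad according to the character it changes. If $\mathrm{opt}(X)\le q$, there are at most $q$ bad characters and at most $rq$ bad edges.

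For a label $y$, let $\mathcal H^y$ be the set of all states not used by $y$. Its components are the *$y$-components*. A $y$-component $Z$ is *perfect* if $\mathrm{opt}(Z\cup\{y\})=0$. In that case $Z\cup\{y\}$ has a Steiner tree with one edge for each state of $\mathcal H^y$ inside $Z$. Perfection can be tested by [13].

Distinct $y$-components share no state of $\mathcal H^y$. Therefore:

**(∗)** Among taxa from distinct $y$-components, at most $r-1$ differ from $y$ in any one character.

Let $\mathcal Y$ be the set of labels obtained by choosing $2r-1$ taxa and taking a most frequent letter in each position, with ties broken by a fixed rule. Then $|\mathcal Y|\le n^{2r}$. By (∗), every label $y$ with at least $2r-1$ components lies in $\mathcal Y$.

Put $D=2r(rq+1)$.

**Lemma 11.** Suppose $y$ has at least $D$ perfect components. Form $X'$ by deleting them and adding $y$ as a taxon. Any phylogeny for $X'$ can be converted into one for $X$ with no larger excess. If $\mathrm{opt}(X)\le q$, then $\mathrm{opt}(X')=\mathrm{opt}(X)$.

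*Proof.* Attach at $y$ a perfect Steiner tree for each deleted component. This adds one change for each state that disappeared, which proves the first claim.

Now let $T$ be a minimum Steiner tree for $X$, with excess at most $q$. Choose one taxon from each of $D$ different $y$-components. Deleting the bad edges leaves at most $rq+1$ subtrees. One of them, $U$, contains at least $2r$ chosen taxa.

For each character $c$, the nodes of $U$ with state $y_c$ form a subtree. By (∗), this subtree contains more than half of the chosen taxa in $U$. So these subtrees intersect pairwise. By the Helly property of subtrees they have a common node, whose label is $y$.

Thus $T$ is also a Steiner tree for $X\cup\{y\}$. By (F2) and (F3), $\mathrm{opt}(X')\le\mathrm{opt}(X)$. ∎

Apply this reduction as long as possible, recomputing and searching $\mathcal Y$ each time. Every application decreases the number of taxa, and an instance with one taxon is trivial. From now on, assume that no reduction applies and that $\mathrm{opt}(X)\le q$.

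A *branch* at a node $y$ is a component of the tree minus $y$, together with its edge to $y$. It is *clean* if it contains no bad edge. In a rooted tree, a *child branch* is one that leads away from the root.

**Lemma 12.** There is a minimum Steiner tree $T$, rooted at a taxon, in which all degrees are less than $D+rq$, and the taxa of each clean child branch at a node $y$ form a single $y$-component.

*Proof.* Consider a clean branch at $y$ in any minimum Steiner tree. Each state of $\mathcal H^y$ occurring in it belongs to a good character, so it occurs nowhere outside the branch. Hence the taxa of the branch form a nonempty union of $y$-components. These components are perfect by (F2) and (F3), because every state occupies a subtree of the branch together with $y$.

A node of degree at least $D+rq$ would have $D$ clean branches, and the reduction would apply. This proves the degree bound for every minimum Steiner tree.

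Now work down from the root. Replace each clean child branch at $y$ by separate perfect Steiner trees for its $y$-components, attached at $y$. Each new tree is a single branch, since its taxa are connected by states whose subtrees avoid $y$.

Both before and after the replacement, there is exactly one edge for each state of $\mathcal H^y$ involved. So every character keeps its number of changes. The tree stays minimum, the bad edges are unchanged, and the property persists at nodes already processed. ∎

### 5.3 Enumerating the clusters

Put
$$p=r(rq+1)(D+rq),\qquad J=(r+1)(rq+1).$$
For a label $x$ and a set $B$ of characters, delete from $\mathcal H^x$ all states of characters in $B$. Let $\Pi(x,B)$ be the partition of $X$ into components of the remaining hypergraph. We call its members *classes*.

Initially let $\mathcal S$ contain all unions of at most $2r$ members of $\mathcal C$. For every $x\in\mathcal Y$, run $\mathrm{Search}(x,\emptyset)$.

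**Search$(x,B)$.** Stop if $\Pi(x,B)$ has more than $p$ classes. Otherwise:

1. Sort the classes lexicographically by the restriction of their first taxon to $B$, with ties broken by a fixed rule. Add to $\mathcal S$ every union of at most $J$ intervals of this list.
2. If $|B|<q$, apply Lemma 4 to each non-singleton class. For each character $c$ in each resulting set $W$, call $\mathrm{Search}(x,B\cup\{c\})$.

Finally, close $\mathcal S$ under complements and discard the empty set.

For each $x$ there are at most $(rp+1)^q$ calls, and each adds at most $(p+1)^{2J}$ sets. So the size of $\mathcal S$, and the time to construct it, are at most
$$(rq)^{O(r^2q)}(nm)^{O(r)}.\tag{2}$$

**Lemma 13.** Some optimal rooted binary phylogeny has all its clusters in $\mathcal S$.

*Proof.* Take $T$ from Lemma 12, and let $B^*$ be its set of bad characters. A *block* is a component of $T$ after deleting all good edges. It has at most $rq+1$ nodes, and they agree on all good characters.

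A block partitions $X$ into *parts*: the taxon sets of the components of $T$ minus the block, and a singleton for each taxon in the block. There are at most $(rq+1)(D+rq)$ parts.

A part beyond an edge that changes a good character $c$ is a union of at most $r-1$ states of $c$. None of these is the block's state of $c$. In particular, every part lies in $\mathcal C$.

Call a block *large* if it has more than $2r$ parts. Fix a large block for Steps 1–3.

*Step 1: identifying its label.* For a good character, every state other than the block's state lies within a single part. Choose $2r-1$ taxa from distinct parts. For each good character, at least $r$ of them have the block's state. So they produce a label $x\in\mathcal Y$ that agrees with the block on all good characters.

The partition $\Pi^*=\Pi(x,B^*)$ refines the parts, with at most $r-1$ classes per part. Thus it has at most $p$ classes.

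Moreover, each non-singleton class of $\Pi^*$ is covered by a good character. To see this, contract the block to a root and hang the taxa as leaves. The good characters are convex on the resulting phylogeny, and their states central at the root are exactly those used by $x$. Now apply Lemma 5.

*Step 2: Search reaches a set $B\subseteq B^*$ with $\Pi(x,B)=\Pi^*$.* Consider a call with $B\subseteq B^*$. The partition $\Pi(x,B)$ is a coarsening of $\Pi^*$, so it has at most $p$ classes.

Suppose some class $Z$ contains several classes of $\Pi^*$. Then $|B|<|B^*|\le q$. The set $Y$ that Lemma 4 returns for $Z$ either equals $Z$ or is not covered. In both cases it lies in no single class of $\Pi^*$. Since the states of $W$ in $\mathcal H^x$ connect $Y$, the set $W$ contains a character of $B^*\setminus B$. Search branches on this character. Repeating the argument gives the claim.

Fix such a set $B$, and the sorted list used in its call.

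*Step 3: most classes form intervals.* Call a part *simple at $y$*, where $y$ is a node of the block, if it is $\{y\}$ or the taxon set of a clean child branch at $y$. Its taxa agree with $y$ on all bad characters. By Lemma 12, it is therefore a single class of $\Pi^*$.

At most $rq+1$ parts are not simple, since the component of $T$ defining such a part contains a bad edge or the root.

Call a block node *heavy* if at least two parts are simple at it. A heavy node $y$ agrees with $x$ outside $B$. This is clear for good characters. For a bad character $c\notin B$, if $y_c\ne x_c$ then the state $y_c$ would join two classes of $\Pi(x,B)$, which is impossible. Since labels are distinct, different heavy nodes have different restrictions to $B$.

Call a class *ordinary* if it is a simple part at a heavy node, and *exceptional* otherwise. The number of exceptional classes is at most
$$(r-1)(rq+1)+(rq+1)=r(rq+1).$$
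The ordinary classes at $y$ all have the sorting key $y|_B$. So they are consecutive in the list once exceptional classes are ignored.

*Step 4: resolving the tree.* Hang the taxa as leaves. At each heavy node of each large block, first gather its simple parts into one subtree, adding them one at a time in sorted order. Resolve everything else arbitrarily, prune and suppress unnecessary nodes, and root the result on any edge. By (F2) and (F3), this is an optimal binary phylogeny.

Every edge of this phylogeny separates a union of parts of some block from the remaining parts. For a good edge or a newly hung leaf, one side is a single part and lies in $\mathcal C$. Every other edge arises within a block. If that block is not large, both sides lie in $\mathcal S$ from the start.

Suppose the block is large. By construction, one side of the edge contains an initial segment of the ordinary classes at each heavy node. The segment may be empty or complete. Apart from exceptional classes, this side therefore agrees with a union of at most $rq+1$ intervals of the sorted list.

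Adding or removing one exceptional class increases the number of intervals by at most one. So the side is a union of at most
$$(rq+1)+r(rq+1)=J$$
intervals. Both it and its complement lie in $\mathcal S$. ∎

To finish, apply Lemma 10 to $\mathcal S$ and undo the reductions of Lemma 11. The result is optimal by Lemma 13. By (2), the total running time is
$$\Big((rq)^{O(r^2q)}(nm)^{O(r)}\Big)^{O(2^r)}\le\big((q+2)^q\,nm\big)^{2^{O(r)}}.$$
This proves Theorem 2. ∎

## 6. What remains open

The constants have not been optimized, and it is open whether the ratio in Theorem 1 can be made independent of $r$. The degree of the polynomial in Theorem 2 depends on $r$, so the theorem does not give fixed-parameter tractability in the combined parameter $q+r$. For $r=2$, the exact algorithms of [5, 17] remain faster than ours, and we do not address the question in [3] about exact solutions for $q=\omega(\log d)$.
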